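# Homology classes need singularities of logarithmic corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant and Szűcs asked whether all mod 2 homology classes of manifolds can be represented by fold maps, by maps with finitely many types of local singularities, or by maps of bounded corank. We show that all three answers are negative in every codimension $k\ge2$. We also determine the corank needed for $n$-dimensional classes: for fixed $k\geq 2$ it is $\log_2 n-O(\log\log n)$. The same method answers a question of Crowley and Grant. In oriented manifolds with torsion-free homology, every class of codimension at most 4 is immersed, while in each codimension $k\ge5$ no bound on the corank suffices.

## 1. Introduction

Manifolds are smooth and closed unless stated otherwise. Unspecified coefficients are $\mathbb F_2$, and $\mathcal A$ is the mod 2 Steenrod algebra. A smooth map $f\colon M^n\to N^{n+k}$ *represents* the class $f_*[M]$, which has *codimension* $k$. The *corank* of $f$ is $\max_p\dim\ker df_p$. Immersions have corank 0. Fold maps and all other Morin maps have corank at most 1.

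Thom [Th] proved that every mod 2 class is represented by a smooth map, and by an embedding if $k=1$. Let $R(n,k)$ be the least $r$ such that every class in $H_n(N^{n+k})$, for every $N$, is represented by a map of corank at most $r$.

### Previous results

Grant and Szűcs [GS1] proved that in each codimension $k\ge2$ some class is not represented by an immersion. Thus $R(n,k)\ge1$ for large $n$. They also proved that no finite set of *multi*singularities suffices to represent all classes. This was extended to stratified sets of finite complexity in [GS2], and to representation up to cobordism by Grant, Szűcs and Terpai [GST].

A finite set of multisingularities bounds the number of points in a fibre, so these results do not cover even fold maps. At the end of §4 of [GS2], Grant and Szűcs ask:

1. Can every class be represented by a map with *local* singularities from a given finite set, for example by a fold map?
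2. Can every class be represented by a map of corank $i$, for a fixed $i$?

To my knowledge, no lower bound beyond $R(n,k)\ge1$ was known. The best general upper bound I know comes from transversality: the corank $r$ of a generic map satisfies $r(r+k)\le n$. For fixed $k$ this gives about $\sqrt n$.

An integral class is *Steenrod representable* if it is represented by a map from an oriented manifold. Crowley and Grant [CG] found Steenrod representable classes that are not immersed. Their examples are 2-torsion and have codimension at least 4. They leave open codimension 3, classes of infinite order, and the following question [CG, §1].

3. Is every class in an oriented manifold with torsion-free homology immersed?

### New results

**Theorem A.**

(a) For $n,k\ge1$, every class in $H_n(N^{n+k})$ is represented by a map of corank at most $\log_2(n+1)$.

(b) Let $k\ge2$, $r\ge0$ and $n\ge17(k+r)2^r$. There are a manifold $N^{n+k}$ and a class in $H_n(N)$ that is not represented by any map of corank at most $r$.

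Consequently, for $k\ge2$,
$$\log_2n-\log_2(k+\log_2n)-5\;<\;R(n,k)\;\le\;\log_2(n+1).$$

The left inequality follows by applying (b) with $r$ the integer part of the left side, when that is nonnegative. A finite set of local singularities has bounded corank, so Questions 1 and 2 have negative answers. Moreover $R(n,k)\sim\log_2n$ for each fixed $k\geq2$. I do not know whether the $\log\log n$ term can be removed.

**Theorem B.** Consider integral classes in oriented manifolds $N^{n+k}$.

(a) Let $k\ge3$ and $n\ge68(k+r)2^r$. Some $N$ has a Steenrod representable class of codimension $k$ whose mod 2 reduction is not represented by a map of corank at most $r$. The class can be chosen of order 2 or of infinite order.

(b) If $k\ge5$ and $n\ge272(k+r)2^r$, such a class exists in a manifold with torsion-free integral homology.

(c) If $1\le k\le4$ and $H_*(N;\mathbb Z)$ is torsion-free, every class of codimension $k$ is represented by an immersion of an oriented manifold.

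This answers Question 3 in every codimension. The range $k\ge3$ in (a) is also optimal, since integral classes of codimension 1 or 2 are embedded [Th].

Finally, no single singularity can be dispensed with.

**Theorem C.** Let $\eta$ be a stable local singularity of maps of codimension $k\ge2$. For all large $n$, some manifold $N^{n+k}$ has a class in $H_n(N)$ such that every generic map representing it has a point of type $\eta$.

### Method

A related argument is Szűcs's computation of the cobordism groups of Morin maps [Sz]. He removes the singular strata one at a time, each contributing a Thom space, and identifies the first attaching map with the Kahn–Priddy map. Both parts of this idea have parallels here.

For the upper bound, the cofibre of the Kahn–Priddy transfer is a Thom spectrum that produces maps of corank at most one. Its $s$-fold smash power produces maps of corank at most $s$. Using the Steinberg splitting of Mitchell and Priddy, we show that these represent all classes of dimension at most $2^{s+1}-2$.

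For the lower bound, removing the strata one at a time reduces the problem to a module of Laurent polynomials with at most $r$ poles. We then construct an obstruction that removes the poles one at a time, doubling its degree at each step.

## 2. Strata and poles

Fix $d,r\ge0$ and put
$$u=\frac{a_1\cdots a_d}{t_1\cdots t_r},\qquad L=\mathbb F_2[a_1,\dots,a_d,t_1,\dots,t_r]\cdot u .$$
Let $\nu_0$ be the virtual bundle over $(\mathbb RP^\infty)^{d+r}$ given by the sum of the first $d$ tautological line bundles minus the sum of the last $r$. Then $L$ is the cohomology of the Thom spectrum of $\nu_0$, with Thom class $u$. The total square $Sq$ acts by substituting $v+v^2$ for each variable $v$. We grade $L$ by $\deg(cu)=\deg c$.

A monomial of $L$ has a *pole* at $t_j$ if its exponent of $t_j$ is $-1$. Let $L_p$ be the span of the monomials with at most $r-p$ poles, so that
$$L=L_0\supset L_1\supset\dots\supset L_{r+1}=0 .$$

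**Lemma 2.1.** If $y\in L_p$ is homogeneous and $i>\deg y+d$, then $Sq^iy\in L_{p+1}$.

*Proof.* We may assume $y=\mu\prod_{j\in J}t_j^{-1}$, where $\mu$ is an ordinary monomial in the other variables. The ordinary degree of $\mu$ is $\deg y+d-r+|J|<i$, so $Sq^i\mu=0$. Every other term of the Cartan formula replaces some $t_j^{-1}$ by $Sq^lt_j^{-1}=t_j^{l-1}$ with $l\ge1$, and so has fewer poles. ∎

Define the $\mathcal A$-submodule
$$\mathcal M=\{c(\nu_0)\,u: c\in H^*(BO)\}\subset L .$$

**Lemma 2.2.** Let $d=k+r$. Suppose $f\colon M^n\to N^{n+k}$ has corank at most $r$ and represents the Poincaré dual of $x\in H^k(N)$. Then there is an $\mathcal A$-linear map $\mathcal M\to H^*(N)$ of degree $k$ with $u\mapsto x$.

*Proof.* Put $\nu_f=f^*TN-TM$ and send $c(\nu_0)u$ to $f_!(c(\nu_f))$. If this is well defined, it is $\mathcal A$-linear, because $Sq\,u=w(\nu_0)u$ and $Sq\,f_!(z)=f_!(w(\nu_f)\,Sq\,z)$.

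So suppose $c(\nu_0)=0$. We show that $c(\nu_f)=0$ by the standard Euler class argument for Thom polynomials (compare [FR]). By the splitting principle, $c$ vanishes on every difference of bundles of ranks $k+i$ and $i$ with $i\le r$.

Let $G=O(n)\times O(n+k)$ act on $\operatorname{Hom}(\mathbb R^n,\mathbb R^{n+k})$. Let $Z_i$ be the open set of linear maps with kernel of dimension at most $i$, and put $\Sigma^i=Z_i\setminus Z_{i-1}$. For $i\le n$, the Borel construction of $\Sigma^i$ is homotopy equivalent to
$$BO(i)\times BO(k+i)\times BO(n-i).$$
The normal bundle of $\Sigma^i$ is $\operatorname{Hom}(\ker,\operatorname{coker})$. Its mod 2 Euler class is a nonzero element of a polynomial ring, hence not a zero divisor. By the Gysin sequence, a class in $H_G^*(Z_i)$ that vanishes on both $Z_{i-1}$ and $\Sigma^i$ is zero.

The equivariant virtual bundle $\nu=\mathbb R^{n+k}-\mathbb R^n$ restricts to $\operatorname{coker}-\ker$ on $\Sigma^i$. Thus $c(\nu)$ vanishes on $\Sigma^i$ for each $i\le r$, and by induction it vanishes on $Z_r$. The differential $df$ defines a map from $M$ to the Borel construction of $Z_r$ that pulls $\nu$ back to $\nu_f$. ∎

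## 3. The obstruction

Let $F\subset H^*(\mathbb RP^\infty)=\mathbb F_2[\tau]$ be the $\mathcal A$-submodule spanned by $\tau,\tau^2,\tau^4,\tau^8,\dots$. Let $F_W$ be its quotient by the elements of degree greater than $W$.

**Proposition 3.1.** Let $d\ge1$, $r\ge0$ and $h=2^b$ with $b\ge0$. Let $q$ be the least power of 2 greater than $d$, and put
$$W=2^{r+2}h^2q .$$
There is no $\mathcal A$-linear map $\varphi\colon\mathcal M\to F_W$ of degree $h$ with $\varphi(u)=\tau^h$.

The proof uses the Landweber–Novikov operations, written as substitutions (compare [Wo]). The map $\varphi$ is not assumed to commute with them.

### 3.1 Substitution operators

For a power series $\beta(x)=x+\cdots$, let $\sigma_\beta$ substitute $\beta(v)$ for every variable $v$. It acts on the degree completion of $L$, with scalars extended to include the coefficients of $\beta$. We have $\sigma_\beta\sigma_\gamma=\sigma_{\gamma\circ\beta}$.

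Take $\beta=x+\sum_{m>d}\beta_mx^m$ with indeterminate coefficients, and write
$$\sigma_\beta=\sum_E\beta^ES_E,\qquad E=(e_m)_{m>d},\quad \beta^E=\prod_m\beta_m^{e_m}.$$
The operator $S_E$ raises degree by $\sum e_m(m-1)$. Its *order* is $|E|=\sum e_m$.

Each $S_E$ preserves $L_p$, because $\beta(t)^{-1}$ has only a simple pole. It also preserves $\mathcal M$. Indeed, $\sigma_\beta$ is multiplicative, and $\sigma_\beta(u)/u$ and $\sum_i z^i\sigma_\beta(w_i(\nu_0))$ both have the form $\prod g(a_i)/\prod g(t_j)$ with $g(0)=1$. Such an expression is a multiplicative characteristic class evaluated on $\nu_0$.

Write $j[m]$ for the sequence with $e_m=j$ and all other entries zero. Call $E$ *pure* if $E=j[m]$ with $j$ a power of 2, including $j=1$. For such a $j$, call a nonzero $E$ *smaller than $j$* if either $|E|<j$, or $|E|=j$ and $E$ is not pure.

**Lemma 3.2.** If $E\ne0$ is not pure, then
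$$S_E=S_{E'}S_{E''}+\sum_\lambda S_{E_\lambda},$$
where $E'$ and all the $E_\lambda$ have positive order less than $|E|$.

*Proof.* Choose a power $j$ of 2 occurring in the binary expansion of some $e_m$. Put $E'=j[m]$ and $E''=E-E'\ne0$.

Let $\gamma$ be a second series of the same form as $\beta$. Then $\gamma\circ\beta$ also has this form. Its $x^i$-coefficient, for $i>d$, is $\beta_i+\gamma_i$ plus terms of degree at least two in the indeterminates. Compare the coefficients of $\beta^{E'}\gamma^{E''}$ in $\sigma_\beta\sigma_\gamma=\sigma_{\gamma\circ\beta}$. This shows that $S_{E'}S_{E''}$ equals $\binom{e_m}{j}S_E$ plus operators of smaller positive order. The binomial coefficient is odd. ∎

Let $\zeta=x+x^2+x^4+x^8+\cdots$. It is the compositional inverse of $\xi=x+x^2$.

**Lemma 3.3.** Let $S=S_{j[m]}$ be pure. There are operators $T_l$ on $\mathcal M$ of degree $j(m-1)+l$, with $T_0=S$, such that
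$$S\,Sq^i=\sum_{l=0}^iSq^{i-l}\,T_l. \tag{1}$$
If $j$ divides $l$, then
$$T_l=z\,S_{j[m+l/j]}+(\text{a sum of operators }S_E\text{ with }E\text{ smaller than }j), \tag{2}$$
where $z$ is the coefficient of $x^{m+l/j}$ in $\zeta^m$.

*Proof.* The operator $S$ is the coefficient of $\varepsilon^j$ in $\sigma_\beta$ for $\beta=x+\varepsilon x^m$, and $Sq=\sigma_\xi$. Hence $T=Sq^{-1}S\,Sq$ is the coefficient of $\varepsilon^j$ in the substitution by
$$\xi\circ\beta\circ\zeta=x+\varepsilon\zeta^m+\varepsilon^2\zeta^{2m}.$$
So $T$ is a sum of operators $S_E$ with $1\le|E|\le j$, each of degree at least $j(m-1)$. The coefficient of $S_{j[m']}$ in $T$ is the $j$-th power of the coefficient of $x^{m'}$ in $\zeta^m$. Let the $T_l$ be the homogeneous components of $T$, and compare degrees in $S\,Sq=Sq\,T$. ∎

### 3.2 Proof of Proposition 3.1

Suppose $\varphi$ exists. Define the *weight* of a homogeneous $y\in\mathcal M$ by $\operatorname{wt}y=h+\deg y$. Then $\varphi(y)=0$ unless $\operatorname{wt}y$ is a power of 2.

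Let $w\le W$ and $j\le h$ be powers of 2, and let $p\ge0$. A *witness of type $(w,p,j)$* consists of an integer $m>d$ and a homogeneous $y\in\mathcal M\cap L_p$ such that
$$\operatorname{wt}y>j,\qquad\varphi(S_{j[m]}y)=\tau^w .$$
Its *height* is $p+\log_2(h/j)$. Since $L_{r+1}=0$, every witness has height at most $r+b$.

**Step 1.** *Suppose $\varphi(S_Ey)=\tau^w\ne0$, where $y\in\mathcal M\cap L_p$ is homogeneous and $E$ is smaller than $j\le h$. Then there is a witness of type $(w,p,j')$ with $j'\le j/2$.*

If $E$ is not pure, Lemma 3.2 lets us replace $(E,y)$ by $(E',S_{E''}y)$ or by some $(E_\lambda,y)$, keeping the value $\tau^w$. This lowers the order and stays in $\mathcal M\cap L_p$. Repeating, we reach a pure operator of order $j'<j$. The weight condition holds because all weights are at least $h>j'$.

**Step 2.** *There is a witness with $w=4hq$ and height at least 1.*

The operator $S_{h[4q]}$ is the coefficient of $\varepsilon^h$ in the substitution $x\mapsto x+\varepsilon x^{4q}$. Since $4q$ is a power of 2, it is the Milnor basis element $Sq(0,\dots,0,h)\in\mathcal A$, with $h$ in position $\log_2(4q)$. Hence
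$$\varphi(S_{h[4q]}u)=Sq(0,\dots,0,h)\,\tau^h=\tau^{4hq}.$$

Apply (1) to $u$, with $S=S_{h[3q]}$ and $i=hq$. The element $T_lu$ has weight $3hq+l$, which is not a power of 2 for $0\le l<hq$. Therefore
$$\varphi(S_{h[3q]}Sq^{hq}u)=\varphi(T_{hq}u).$$
The coefficient of $x^{4q}$ in $\zeta^{3q}=(x^3+x^4+\cdots)^q$ is 1. By (2), one of the following holds.

* $\varphi(S_{h[3q]}Sq^{hq}u)\ne0$. Since $hq>d$, Lemma 2.1 gives $Sq^{hq}u\in L_1$. This element has weight greater than $h$, so we have a witness of type $(4hq,1,h)$.
* $\varphi(S_Eu)=\tau^{4hq}$ for some $E$ smaller than $h$. Step 1 gives a witness of type $(4hq,0,j')$ with $j'\le h/2$.

**Step 3.** *A witness of type $(w,p,j)$ with $2w\le W$ yields a witness of greater height, with $w$ replaced by $2w$.*

Let $(m,y)$ be the witness, and apply (1) to $y$ with $S=S_{j[m]}$ and $i=w$. For $0<l<w$ the weight $w+l$ of $T_ly$ is not a power of 2. Hence
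$$\varphi(S\,Sq^wy)+\varphi(T_wy)=Sq^w\varphi(Sy)=\tau^{2w}.$$
One of the two terms on the left is therefore nonzero.

Suppose the first term is nonzero. We have
$$\deg y=w-j(m-1)-h\le w-m<w-d .$$
By Lemma 2.1, $Sq^wy\in L_{p+1}$. So $(m,Sq^wy)$ is a witness of type $(2w,p+1,j)$.

Suppose the second term is nonzero. Since $w=\operatorname{wt}y+j(m-1)>jm$, the number $w/j$ is a power of 2 greater than $m$. Writing $\alpha$ for the number of ones in the binary expansion, we get
$$\alpha(m+w/j)=\alpha(m)+1.$$
But $\zeta^m$ is a product of $\alpha(m)$ series of the form $\zeta^{2^i}$, and all exponents in these series are powers of 2. So $x^{m+w/j}$ does not occur in $\zeta^m$. By (2), $\varphi(S_Ey)=\tau^{2w}$ for some $E$ smaller than $j$. Step 1 gives a witness of type $(2w,p,j')$ with $j'\le j/2$.

**Conclusion.** Start with Step 2 and apply Step 3 a total of $r+b$ times. This is allowed because $4hq\cdot2^{r+b}=W$. We obtain a witness of height at least $r+b+1$, a contradiction. ∎

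## 4. The lower bounds

Let $Y$ be a connected CW complex of finite type and let $h$ be a power of 2. Call $y\in H^k(Y)$ an *$h$-class* if there is an $\mathcal A$-linear map $H^*(Y)\to F$ of degree $h-k$ sending $y$ to $\tau^h$. The suspension of an $h$-class is again an $h$-class.

**Lemma 4.1.** Let $y\in H^k(Y)$ be an $h$-class with $k\geq1$, and let $n\ge17h^2(k+r)2^r$. There are a closed hypersurface $N^{n+k}\subset\mathbb R^{n+k+1}$ and a map $g\colon N\to Y$ such that the dual of $g^*y$ is not represented by a map of corank at most $r$. If $H_*(Y;\mathbb Z)$ is torsion-free, so is $H_*(N;\mathbb Z)$.

*Proof.* Put $d=k+r$, take $W$ from Proposition 3.1, and set $D=W+k-h$. Since $q\le2d$, we have $W\le8h^2(k+r)2^r$. Thus $n\ge2W+k$, and so $n+k\ge2D+2$.

Let $K$ be a finite simplicial complex of dimension at most $D+1$ that is homotopy equivalent to the $(D+1)$-skeleton of $Y$. Embed $K$ in $\mathbb R^{n+k+1}$, take a smooth compact regular neighbourhood $V$, and put $N=\partial V$. Let $g$ be the composite $N\subset V\simeq K\to Y$.

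By duality, $H^i(V,N)\cong H_{n+k+1-i}(K)=0$ for $i\le D+1$. So $g^*$ is an isomorphism in degrees at most $D$. Hence there is an $\mathcal A$-linear map $H^*(N)\to F_W$ sending $g^*y$ to $\tau^h$. A representative of corank at most $r$ would now, by Lemma 2.2, contradict Proposition 3.1.

If $Y$ has torsion-free integral homology, so does its skeleton. Then $H_i(V;\mathbb Z)$ and $H_i(V,N;\mathbb Z)\cong H^{n+k+1-i}(K;\mathbb Z)$ are free. The first vanishes for $i>D+1$ and the second for $i\le D+1$, so the maps between them are zero. The exact sequence of the pair shows that $H_*(N;\mathbb Z)$ is free. ∎

**Proof of Theorem A(b).** By Serre's theorem, $H^*(K(\mathbb Z/2,2))$ is the polynomial algebra on the classes
$$\iota,\quad Sq^1\iota,\quad Sq^2Sq^1\iota,\quad Sq^4Sq^2Sq^1\iota,\ \dots$$
The cohomology suspension to $H^{*-1}(\mathbb RP^\infty)$ is $\mathcal A$-linear and kills products. It sends these generators to $\tau,\tau^2,\tau^4,\tau^8,\dots$, so its image is $F$. Thus $\iota$ is a 1-class. Suspend $k-2$ times and apply Lemma 4.1. ∎

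**Proof of Theorem B(a).** The integral Bockstein of $\iota$ has order 2. Its reduction $Sq^1\iota$ is a 2-class, by the same map. Suspend $k-3$ times and apply Lemma 4.1. The resulting integral class has order 2. It is Steenrod representable, because every integral class has a Steenrod representable odd multiple [CF, §15].

For a class of infinite order, replace $Y$ by $Y\vee S^k$ and add the generator of $H^k(S^k;\mathbb Z)$. The reduction is still a 2-class. The added summand is represented in $N$ by a regular fibre of a map $N\to S^k$, so the sum is Steenrod representable. ∎

**Proof of Theorem B(b).** Let $X=BSU$, with the Whitney sum as multiplication. The ring $H_*(X;\mathbb Z)$ is polynomial, with one generator in each degree $4,6,8,\dots$ [Ko].

Let $Y$ be the mapping cone of the Hopf construction $\Sigma(X\wedge X)\to\Sigma X$. On reduced homology this map is, up to sign and suspension, the Pontryagin product. Its kernel is free. Its cokernel is the module of indecomposables of a polynomial ring, which is also free. Therefore $H_*(Y;\mathbb Z)$ is torsion-free.

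Dually, the image of $\widetilde H^{*+1}(Y)\to\widetilde H^*(X)$ is the module of primitives, with integral or mod 2 coefficients. In particular $c_2$ comes from a class $y\in H^5(Y;\mathbb Z)$.

The mod 2 primitives are dual to the indecomposables, so they have dimension one in each degree $2m\ge4$. If $m$ is a power of 2, the nonzero primitive is $c_2^{m/2}$. Otherwise it is the power sum $s_m$ of the Chern roots. Indeed, $s_{2m}=s_m^2$, and $s_m\equiv c_m$ modulo decomposables for odd $m$, so this $s_m$ is nonzero.

The span of the $s_m$ is an $\mathcal A$-submodule, since $Sq^{2i}s_m=\binom mi s_{m+i}$. It vanishes in degrees that are powers of 2, since $s_{2^i}=c_1^{2^i}=0$. The quotient of the primitives by this submodule embeds $\mathcal A$-linearly in $F$ by $c_2^{2^i}\mapsto\tau^{2^{i+2}}$. So the reduction of $y$ is a 4-class.

Suspend $k-5$ times and apply Lemma 4.1. The resulting class is Steenrod representable, because the oriented bordism spectral sequence collapses when homology is torsion-free [CF, §15]. ∎

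## 5. The upper bound

Let $\gamma$ be the tautological line bundle over $\mathbb RP^\infty$, and let $C$ be the Thom spectrum of $\mathbb R-\gamma$. It is the cofibre of the Kahn–Priddy transfer $\Sigma^\infty\mathbb RP^\infty_+\to S^0$. Its integral homology groups are finite 2-groups, so $C$ and its smash powers are 2-local.

Fix $s\ge1$ and put $B=B(\mathbb Z/2)^s$. Then $C^{\wedge s}=\Sigma^sB^{-\lambda}$, where $\lambda$ is the sum of the $s$ tautological line bundles. Its cohomology is the module $L$ of §2 with $d=0$ and $r=s$. The Thom class is $u=u_s=(t_1\cdots t_s)^{-1}$.

Write $P=\mathbb F_2[t_1,\dots,t_s]$ and $G=GL_s(\mathbb F_2)$. Let $\omega$ be the product of all nonzero linear forms. It is $G$-invariant, has degree $2^s-1$, and equals the Moore determinant $\det(t_i^{2^{j-1}})$. We use the following result.

**Theorem (Mitchell–Priddy [MP]).** Let $e\in\mathbb Z_{(2)}[G]$ be the Steinberg idempotent. The elements $Sq^Iu$, for $I$ admissible of length exactly $s$, form a basis of the image $eP$ of $e$ on $P$.

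The next lemma is a consequence of their work. We include the deduction.

**Lemma 5.1.** We have $eu=u$. The map $\mathcal A\to e(\omega^{-1}P)$, $\theta\mapsto\theta u$, is bijective in the degrees $\deg\theta\le2^{s+1}-2$.

*Proof.* Each entry of an admissible sequence exceeds the sum of the later entries. So Lemma 2.1 gives $Sq^Iu=0$ when $I$ has length greater than $s$.

We claim that the $Sq^Iu_s$ of length at most $s$ are linearly independent, and that a combination of them lies in $P$ only if all its terms have length $s$. Taking the coefficient of $t_s^{-1}$ is an $\mathcal A$-linear map that kills $P$ and sends $u_s$ to $u_{s-1}$. Apply it to a combination lying in $P$. The terms of length $s$ are killed, so the shorter terms have zero coefficients by induction on $s$, starting from $u_0=1$. The terms of length $s$ are independent by the Mitchell–Priddy theorem. This proves the claim, and shows that $\mathcal Au\cap P=eP$.

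The Milnor primitive $Q_j$ is a derivation with $Q_jt^{-1}=t^{2^{j+1}-2}$, and it kills squares. Hence
$$Q_0\cdots Q_{s-1}u=\sum_{\pi\in S_s}\prod_it_i^{2^{\pi(i)}-2}=(\omega u)^2 .$$
This element lies in $\mathcal Au\cap P$, so it is fixed by $e$. Since squaring is additive and $\omega$ is invariant, $(\omega\cdot eu)^2=(\omega u)^2$. Thus $eu=u$.

The admissible sequences of length $s$ have generating function $z^{2^s-1}\prod_{i=1}^s(1-z^{2^i-1})^{-1}$. So, with $u$ in degree zero, $e(\omega^{-1}P)=\omega^{-1}eP$ has Poincaré series
$$\prod_{i=1}^s(1-z^{2^i-1})^{-1}.$$
This agrees with the series of $\mathcal A$ through degree $2^{s+1}-2$. In that range all admissible sequences have length at most $s$, so the map is injective, and therefore bijective. ∎

**Proposition 5.2.** If $n\le2^{s+1}-2$, every $x\in H^k(N^{n+k})$ is the pullback of the Thom class by a stable map $N_+\to\Sigma^kC^{\wedge s}$.

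*Proof.* Let $\rho$ be the reduced real regular representation of $(\mathbb Z/2)^s$, and let $X$ be the 2-localization of $\Sigma^sB^{-\rho}$. Since $\rho$ extends to $(\mathbb Z/2)^s\rtimes G$, the group $G$ acts on $X$. The cohomology of $X$ is $\omega^{-1}P$, shifted by $s$, with the natural actions of $G$ and $\mathcal A$.

The inclusion $\lambda\subset\rho$ gives a map $X\to C^{\wedge s}$, which induces the inclusion $uP\subset\omega^{-1}P$. The idempotent $e$ splits off a wedge summand $X_e$ of $X$. (This is a suspension of Takayasu's spectrum $M(s)_{-1}$ [Ta].) Consider the composite
$$X_e\longrightarrow X\longrightarrow C^{\wedge s}\overset{u}{\longrightarrow}H\mathbb F_2 .$$
On cohomology it is $\theta\mapsto\theta(eu)$. By Lemma 5.1 this is an isomorphism through degree $2^{s+1}-2$.

The cofibre of the composite is bounded below, 2-local, and of finite type over $\mathbb Z_{(2)}$. Its mod 2 homology vanishes through degree $2^{s+1}-2$, so it is $(2^{s+1}-2)$-connected. The spectrum $\Sigma^{-k}\Sigma^\infty N_+$ has dimension $n$. Hence $x$ lifts to $X_e$, and therefore to $C^{\wedge s}$. ∎

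**Proof of Theorem A(a).** Take $s=\lfloor\log_2(n+1)\rfloor$, so that $n\le2^{s+1}-2$. Apply the Pontryagin–Thom construction to the map in Proposition 5.2. We obtain a map $f\colon M^n\to N$ representing the dual of $x$, a map $g\colon M\to B$, and a stable isomorphism
$$TM\oplus\mathbb R^{k+s}\cong f^*TN\oplus g^*\lambda .$$
These bundles have rank greater than $n$, so they are isomorphic. Including $TM$ and projecting to $f^*TN$ gives a bundle map whose kernel has dimension at most $s$ everywhere.

Feit's theorem [Fe] says that, for $l<\dim N$, every bundle map $TM\to TN$ of rank at least $l$ everywhere is homotopic, through such bundle maps, to the differential of a smooth map. Taking $l=n-s$, we find that $f$ is homotopic to a map of corank at most $s$. ∎

## 6. Proof of Theorem B(c)

For $k\le2$ every class is embedded [Th]. In general, the dual of $x\in H^k(N;\mathbb Z)$ is immersed if $x$ is the pullback of the Thom class by a stable map $N_+\to MSO(k)$ ([We]; see [CG, §1.1]).

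Since $H_*(N;\mathbb Z)$ is torsion-free, the Atiyah–Hirzebruch spectral sequence for complex $K$-theory collapses. So $x$ is the leading term of a $K$-theory class that is trivial on the $(k-1)$-skeleton. The generator of $H^3(U;\mathbb Z)$ evaluates to $\pm1$ on the generator of $\pi_3U$, and $c_2$ evaluates to $\pm1$ on the generator of $\pi_4BU$. It follows that $x$ is pulled back from the generator of $H^3(U;\mathbb Z)$ if $k=3$, and from $c_2\in H^4(BU;\mathbb Z)$ if $k=4$.

For $k=3$, the subspace $\Sigma(\mathbb CP^\infty_+)\subset U$ is a stable retract [Mi]. This gives a stable map $U\to\Sigma\mathbb CP^\infty$ inducing an isomorphism on $H^3(-;\mathbb Z)$. The target is the Thom space of an oriented 3-plane bundle, namely the tautological complex line plus $\mathbb R$. So it maps to $MSO(3)$ preserving the Thom class.

For $k=4$, the subspace $BU(2)\subset BU$ is a stable retract [Sn]. The stable composite
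$$BU\to BU(2)\to MU(2)\to MSO(4)$$
pulls the Thom class back to $c_2$. ∎

## 7. Proof of Theorem C

Local singularities are taken up to left-right equivalence and products with identity maps. Represent $\eta$ by a stable germ $(\mathbb R^a,0)\to(\mathbb R^{a+k},0)$. Fix $\ell$ large in terms of $\eta$. For $n\ge a$, let $\mathcal O\subset J^\ell(n,n+k)$ be the contact orbit of $\eta\times\mathrm{id}$. By Mather's theory [Ma], a map has type $\eta$ wherever its $\ell$-jet meets $\mathcal O$ transversally.

The closure $\overline{\mathcal O}$ is semialgebraic. It has an invariant Whitney stratification in which $\mathcal O$ is a union of strata [GWPL]. Call $f$ *generic* if $j^\ell f$ is transverse to this stratification. This is a residual condition. By local triviality of Whitney stratifications, if $f$ is generic and $j^\ell f$ meets $\overline{\mathcal O}$, then it meets $\mathcal O$.

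By Theorem A(b), it therefore suffices to find $r_0$, independent of $n$, such that every jet of corank $r\ge r_0$ lies in $\overline{\mathcal O}$. Such a jet is contact equivalent to $g\times\mathrm{id}$, where $g\colon\mathbb R^r\to\mathbb R^{r+k}$ is polynomial of degree at most $\ell$ and has no constant or linear part.

Choose a subspace $K_1\subset\mathbb R^r$ of dimension $a$, and put $V_1=0$. For $i<\ell$, let $V_{i+1}$ be the linear span of $g(K_i)$, and choose $K_{i+1}\supset K_i$ of dimension $a+\dim V_{i+1}$. These dimensions are bounded in terms of $a$ and $\ell$, so the choices are possible for all $r\ge r_0(a,\ell)$.

Choose a linear map $\Lambda\colon\mathbb R^r\to\mathbb R^{r+k}$ with kernel $K_1$ and $\Lambda(K_i)=V_i$. Choose a linear right inverse $\sigma\colon V_\ell\to K_\ell$ with $\sigma(V_i)\subset K_i$. For $\varepsilon\ne0$, define $\gamma_i\colon K_1\to K_i$ by
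$$\gamma_1(x)=x,\qquad\gamma_{i+1}(x)=x-\varepsilon^{-1}\sigma g(\gamma_i(x)).$$
Induction gives $\gamma_{i+1}-\gamma_i=O(|x|^{i+1})$. Hence
$$(g+\varepsilon\Lambda)\circ\gamma_\ell=g\circ\gamma_\ell-g\circ\gamma_{\ell-1}=O(|x|^{\ell+1}).$$

Take local coordinates $(x,y)$ in which the image of $\gamma_\ell$ is $\{y=0\}$. The $\ell$-jet of $g+\varepsilon\Lambda$ then has the form $A(x,y)y$ with $A(0)$ injective. So it is contact equivalent to $(x,y)\mapsto(0,y)$. This is the limit of $(\delta\eta(x),y)$ as $\delta\to0$. Thus $(g+\varepsilon\Lambda)\times\mathrm{id}$ lies in $\overline{\mathcal O}$. Letting $\varepsilon\to0$ completes the proof. ∎
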